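\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\im}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\di}{{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spec}{spec}

\title{A short proof of the $\la t\ra^\epsilon$ bound\\ for abstract linear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

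\begin{document}
\maketitle

\begin{abstract}
Bambusi, Gr\'ebert, Maspero and Robert proved that the Sobolev norms of the solutions of $\im\dot\psi=(H_0+V(t))\psi$ are $O(\la t\ra^\epsilon)$ for every $\epsilon>0$, in an abstract setting which covers Zoll manifolds, anharmonic oscillators and quasiperiodically forced harmonic oscillators. We give a short, self-contained proof of their two abstract theorems, existence of the propagator included. No change of unknown is made. A finite sum of commutators gives an approximate constant of motion of any prescribed order, and the bound follows from the $L^2$ energy inequality.
\end{abstract}

\section{Introduction}

This paper concerns the long time behaviour of the solutions of
\begin{equation}\label{LS}
\im\partial_t\psi=H(t)\psi\ ,\qquad H(t)=H_0+V(t)\ ,
\end{equation}
in the scale of Hilbert spaces $\cH^r$ generated by a positive operator $K_0$. Suppose that $H_0$ and $V(t)$ belong to an algebra of pseudodifferential type and that $V$ has lower order than $H_0$. Bambusi, Gr\'ebert, Maspero and Robert \cite{BGMR} showed that every $\cH^r$ norm then grows more slowly than any positive power of $\la t\ra:=\sqrt{1+t^2}$ in two situations:
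\begin{itemize}
\item[(i)] $K_0$ has a periodic flow, $H_0$ is a superlinear function of $K_0$, and $V$ is smooth in time with bounded derivatives;
\item[(ii)] $H_0$ is a linear combination of commuting operators of order one with periodic flows, and $V$ is quasiperiodic in time with Diophantine frequencies.
\end{itemize}
We give a simpler proof of both results, with no additional hypothesis.

For every $p>0$ we construct an operator $A(t)$, equal to $K_0^p$ up to lower order terms, such that
\begin{equation}\label{goal}
\sup_{t\in\R}\ \norm{\dot A(t)+\im[H(t),A(t)]}_{\cL(\cH^0)}<\infty\ .
\end{equation}
If $\psi$ solves \eqref{LS}, then $A\psi$ solves the same equation with a bounded forcing term. Hence $\norm{\psi(t)}_p$ grows at most linearly, however large $p$ is, and interpolation gives the bound $\la t\ra^{r/p}$ in $\cH^r$.

The proof in \cite{BGMR} conjugates \eqref{LS} to a normal form by unitary operators $\e^{\im X(t)}$. The generators $X(t)$ may be unbounded. One therefore has to prove that they are selfadjoint, that their exponentials are bounded on each $\cH^r$, and that conjugation by these exponentials preserves the algebra. The normal form is then handled by a separate growth theorem. These steps rely on Theorems 1.2 and 1.5 of Maspero and Robert \cite{MaRo}.

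All of these steps can be omitted. Commutation with $X$ lowers the order even when $X$ is unbounded, and \eqref{goal} tolerates errors of order zero. So it suffices to apply a Taylor polynomial of $\e^{-\ad_X}$ to the observable, and the only thing to check is the Leibniz rule. The intermediate Hamiltonians never generate a dynamics, so neither they nor the generators have to be symmetric. From \cite{BGMR} we keep the framework, the homological equations and the descent on the order. What we need of them is proved below. The only results we quote are Gronwall's lemma, the closed graph theorem and the three lines theorem.

\vskip10pt
Bounds of the form $\la t\ra^\epsilon$ go back to Nenciu \cite{nen}, who used adiabatic approximations for bounded perturbations of systems with increasing gaps. His method was extended to some unbounded perturbations in \cite{MaRo}. Smooth potentials on tori were treated by Bourgain \cite{bou} and by Delort \cite{del}, whose method also covers Zoll manifolds; see \cite{WX} for a recent quantitative refinement. Unbounded perturbations were treated by conjugation to a normal form in \cite{Mon,BLM}, and by Bambusi and Langella \cite{BL} for steep integrable systems. The last paper goes well beyond periodic flows, and we do not recover its results.

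The devices we use have classical sources. Approximate integrals are obtained in Hamiltonian mechanics by applying truncated Lie series to an action \cite{dep,GG}, and our $A(t)$ is a quantum counterpart of (a power of) Kruskal's adiabatic invariant \cite{kru}. Formal normalization in filtered Lie algebras is studied in \cite{PS}. Correcting the energy instead of performing an unbounded change of variables is the principle of the modified energy method for nonlinear equations \cite{HITW}. The Fourier expansion of operators is taken from \cite{BGMR,BL}. Lemma \ref{lem:power} is an elementary case of the commutator expansion \cite[Lemma C.3.1]{DG} used in \cite{BGMR}. The propagator is built by regularization, as in \cite{MaRo}, and controlled by powers of $H(t)$, in the spirit of Kato \cite{kato}. Our contribution is the observation that, for the theorems of \cite{BGMR}, the formal construction alone is enough.

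\section{Main results}

\subsection{The graded algebra}

Let $\cH$ be a complex Hilbert space with scalar product $(\cdot,\cdot)$, and let $K_0$ be selfadjoint and bounded below by a positive constant. For $r\geq0$ put $\cH^r:=D(K_0^r)$, let $\cH^{-r}$ be its dual, and set $\cH^{\pm\infty}$ equal to the intersection and the union of these spaces, respectively. The norm of $\cH^r$ is $\norm{\psi}_r:=\norm{K_0^r\psi}_{\cH}$. An operator is \emph{$N$-smoothing} if it is bounded from $\cH^r$ to $\cH^{r+N}$ for all $r$. We are given spaces of operators $\cA_m$, $m\in\R$, subject to the following axioms from \cite{BGMR}.

\medskip\noindent{\bf Assumption I.}
\begin{itemize}
\item[(i)] $K_0^m\in\cA_m$.
\item[(ii)] $\cA_m$ is a Fr\'echet space. It embeds continuously in $\cL(\cH^r,\cH^{r-m})$ for all $r$, and in $\cA_{m'}$ for all $m'\geq m$.
\item[(iii)] The product is continuous from $\cA_m\times\cA_{m'}$ to $\cA_{m+m'}$.
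\item[(iv)] The commutator is continuous from $\cA_m\times\cA_{m'}$ to $\cA_{m+m'-1}$.
\item[(v)] A linear map $\cH^\infty\to\cH^{-\infty}$ belongs to $\cA_m$ if, for every $N$, it is the sum of an element of $\cA_m$ and an $N$-smoothing operator.
\end{itemize}
Stability under adjoints, which is also assumed in \cite{BGMR}, will not be used. We write $C_b^\infty(\R,\cA_m)$ for the smooth maps which are bounded in every seminorm together with all their derivatives.

We say that $H(t)$ \emph{generates a propagator} if there are unitary operators $\cU(t,s)$ on $\cH$ with the following properties. They satisfy $\cU(t,s)\,\cU(s,s')=\cU(t,s')$ and belong to $\cL(\cH^r)$ for all $r\in\R$. For $\psi\in\cH^r$, the map $t\mapsto\cU(t,s)\psi$ is the unique solution of \eqref{LS} in $C^0(\R,\cH^r)$ which equals $\psi$ at time $s$.

\subsection{Systems of order larger than 1}

\noindent{\bf Assumption II.} For $B\in\cA_m$, the map $\tau\mapsto\e^{\im\tau K_0}B\e^{-\im\tau K_0}$ is continuous from $\R$ to $\cA_m$.

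\medskip\noindent{\bf Assumption A.} $\spec(K_0)\subset\N+\lambda$ for some $\lambda>0$.

\medskip\noindent{\bf Assumption B.} $H_0=f(K_0)$ with $f$ real valued. There are $\mu>1$ and real numbers $c_*$, $c_0>0$, $c_1,c_2,\dots$ such that, for every $N$,
\begin{equation}\label{symb}
f(x)=c_*+\sum_{0\leq j<N}c_jx^{\mu-j}+O(x^{\mu-N})\ ,\qquad x\in\spec(K_0)\ .
\end{equation}

The elliptic classical symbols of order $\mu$ in \cite{BGMR} satisfy \eqref{symb}. Indeed, their definition bounds the derivative of $f-\sum_{j<N}c_jx^{\mu-j}$ by $Cx^{\mu-N-1}$. For $N>\mu$ one integrates from $x$ to $+\infty$, and $c_*$ is the constant of integration.

\begin{theorem}[\cite{BGMR}]\label{thm:main}
Suppose that Assumptions I, II, A and B hold. Let $V\in C_b^\infty(\R,\cA_\rho)$ with $\rho<\mu$, and let $V(t)$ be symmetric on $\cH^\infty$ for all $t$. Then $H(t)$ generates a propagator, and for all $r>0$ and $\epsilon>0$ there is $C_{r,\epsilon}$ such that
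\begin{equation}\label{bound}
\norm{\cU(t,s)\psi}_r\leq C_{r,\epsilon}\la t-s\ra^\epsilon\norm{\psi}_r\ ,\qquad t,s\in\R\ ,\quad\psi\in\cH^r\ .
\end{equation}
\end{theorem}

\subsection{Systems of order 1}

Let $K_1,\dots,K_d\in\cA_1$ be commuting positive selfadjoint operators, and write $\tau\cdot K:=\sum_{j=1}^d\tau_jK_j$.

\medskip\noindent{\bf Assumption II$'$.} For $B\in\cA_m$, the map $\tau\mapsto\e^{\im\tau\cdot K}B\e^{-\im\tau\cdot K}$ is continuous from $\R^d$ to $\cA_m$.

\medskip\noindent{\bf Assumption A$'$.} The joint spectrum of $K_1,\dots,K_d$ lies in $\N^d+\lambda$ for some $\lambda\in\R^d$.

\medskip\noindent{\bf Assumption B$'$.} $H_0=K_0=\nu\cdot K$, with all $\nu_j>0$.

\begin{theorem}[\cite{BGMR}]\label{thm:hosc}
Suppose that Assumptions I, II\/$'$, A$'$ and B\/$'$ hold. Let $V(t)=W(\omega t)$ be symmetric on $\cH^\infty$, with $\omega\in\R^n$, $W\in C^\infty(\T^n,\cA_\rho)$ and $\rho<1$. Suppose that $\nu=\sum_{j=1}^{\tilde d}\tilde\nu_j{\bf v}_j$ with ${\bf v}_j\in\Z^d$, and that for some $\gamma>0$ and $\kappa\in\R$
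\begin{equation}\label{dioph}
|\omega\cdot k+\tilde\nu\cdot\tilde\ell|\geq\gamma\,(|k|+|\tilde\ell|)^{-\kappa}\ ,\qquad 0\neq(k,\tilde\ell)\in\Z^{n+\tilde d}\ .
\end{equation}
Then $H(t)$ generates a propagator which satisfies \eqref{bound}.
\end{theorem}

The applications to Zoll manifolds and to harmonic and anharmonic oscillators consist in checking these assumptions, for which we refer to \cite{BGMR}.

\section{Proofs of the abstract theorems}

\subsection{Scheme of the proof}

The two theorems are proved together, with the following notation.

\smallskip\noindent\emph{Case 1 (Theorem \ref{thm:main}).} Put $d:=1$, $K_1:=K_0$, $c:=c_0$ and
$$
\delta:=\min(1,\mu-1,\mu-\rho)\ ,\qquad \cG_m:=C_b^\infty(\R,\cA_m)\ .
$$
By \eqref{symb} and Assumption I(v), the symmetric operator $H_0-cK_0^\mu$ lies in $\cA_{\mu-1}$. We include it in $V$.

\smallskip\noindent\emph{Case 2 (Theorem \ref{thm:hosc}).} Put $\mu:=1$, $c:=1$ and
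$$
\delta:=\min(1,1-\rho)\ ,\qquad \cG_m:=\{t\mapsto F(\omega t)\ :\ F\in C^\infty(\T^n,\cA_m)\}\ .
$$

In both cases $\delta>0$ and
$$
H(t)=cK_0^\mu+V(t)\ ,\qquad V\in\cG_{\mu-\delta}\ \text{ symmetric.}
$$
The spaces $\cG_m$ increase with $m$, and their elements are bounded from $\cH^r$ to $\cH^{r-m}$ uniformly in $t$. By Assumption I,
\begin{equation}\label{rules}
\cG_m\cG_{m'}\subset\cG_{m+m'}\ ,\qquad[\cG_m,\cG_{m'}]\subset\cG_{m+m'-1}\ ,\qquad\partial_t\cG_m\subset\cG_m\ .
\end{equation}
We let the elements of $\cG_m$ act on $C^\infty(\R,\cH^\infty)$, pointwise in $t$. On the same space we define
$$
D_0:=-\im\partial_t+cK_0^\mu\ .
$$
Equation \eqref{LS} reads $(D_0+V)\psi=0$, and \eqref{goal} holds as soon as $[D_0+V,A]\in\cG_0$. We write $\ad_XB:=[X,B]$.

Subsection \ref{sec:flow} provides smooth solutions of \eqref{LS}. Subsection \ref{sec:hom} inverts $[D_0,\cdot\,]$ at leading order, modulo operators commuting with $K_0$. Subsection \ref{sec:it} constructs $A$, and Subsection \ref{sec:end} concludes.

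\subsection{A lemma on the flow}\label{sec:flow}

We shall use two elementary inequalities. First, if $G(t)$ is symmetric on $\cH^\infty$ and $u\in C^1(\R,\cH^\infty)$, then $\frac{\di}{\di t}\norm u_0^2=2\,{\rm Re}\,(\dot u+\im Gu,u)$. Therefore
\begin{equation}\label{energy}
\norm{u(t)}_0\leq\norm{u(s)}_0+\Big|\int_s^t\norm{\dot u+\im Gu}_0\,\di t'\Big|\ .
\end{equation}
Second, let $p>0$ and $b>0$. For every $\eta>0$ one has $\norm u_{p-\delta}\leq\eta\norm u_p+C_\eta\norm u_0$. Therefore
\begin{equation}\label{elliptic}
\norm{(B-bK_0^p)u}_0\leq C'\norm u_{p-\delta}\quad\Longrightarrow\quad C^{-1}\norm u_p\leq\norm{Bu}_0+\norm u_0\leq C\norm u_p\ ,
\end{equation}
where $C$ depends on $B$ and $u$ only through $C'$.

\begin{lemma}\label{lem:flow}
For $s\in\R$ and $\psi_0\in\cH^\infty$, equation \eqref{LS} has a unique solution $\psi\in C^\infty(\R,\cH^\infty)$ with $\psi(s)=\psi_0$. The norm $\norm{\psi(t)}_0$ is constant.
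\end{lemma}

\begin{proof}
Conservation of the norm, and hence uniqueness, follow from \eqref{energy}.

Let $\Pi_L$ be the spectral projector of $K_0$ on $[0,L]$. On its range $H_L:=\Pi_LH\Pi_L$ is bounded and symmetric, so we can solve $\im\dot\psi_L=H_L\psi_L$, $\psi_L(s)=\Pi_L\psi_0$ there. Fix an integer $q\geq1$ and expand $H_L^q=(cK_0^\mu+\Pi_LV)^q$. Since $\Pi_L$ has norm at most one on every $\cH^r$, we get for $u$ in its range
$$
\norm{(H_L^q-c^qK_0^{q\mu})u}_0+\norm{(\partial_tH_L^q)u}_0\leq C\norm u_{q\mu-\delta}\ ,
$$
with $C$ independent of $L$ and $t$. Apply \eqref{energy} to $H_L^q\psi_L$ with $G=H_L$; the integrand is $\norm{(\partial_tH_L^q)\psi_L}_0$. With \eqref{elliptic} this gives
$$
\norm{\psi_L(t)}_{q\mu}\leq C\norm{\psi_0}_{q\mu}+C\Big|\int_s^t\norm{\psi_L}_{q\mu}\,\di t'\Big|\ .
$$
By Gronwall's lemma, on compact time intervals $\psi_L$ is bounded in every $\cH^r$, uniformly in $L$.

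It follows that $\dot\psi_L+\im H\psi_L=\im(1-\Pi_L)H\psi_L$ is $O(L^{-1})$ in $\cH^0$. By \eqref{energy} with $G=H$, the family $\psi_L$ is Cauchy in $\cH^0$ as $L\to\infty$, locally uniformly in $t$. The same is true in every $\cH^r$, because $\norm u_r^2\leq\norm u_0\norm u_{2r}$. The limit satisfies $\psi(t)=\psi_0-\im\int_s^tH\psi\,\di t'$, so it is a smooth solution.
\end{proof}

\subsection{The homological equation}\label{sec:hom}

For $B\in\cA_m$, the map $B(\tau):=\e^{\im\tau\cdot K}B\e^{-\im\tau\cdot K}$ is continuous and $2\pi$-periodic in each $\tau_j$. Define
$$
B_\ell:=\frac1{(2\pi)^d}\int_{\T^d}\e^{-\im\ell\cdot\tau}B(\tau)\,\di\tau\ \in\cA_m\ ,\qquad\ell\in\Z^d\ .
$$
Let $P_a$ be the joint spectral projectors of $K_1,\dots,K_d$. Their ranges span a dense subspace of every $\cH^r$. The block $P_aB_\ell P_b$ equals $P_aBP_b$ if $a-b=\ell$, and vanishes otherwise. Hence
\begin{equation}\label{modes}
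[K_j,B_\ell]=\ell_jB_\ell=[K_j,B]_\ell\ ,\qquad 1\leq j\leq d\ .
\end{equation}
For every $N$ and every continuous seminorm $\wp$ on $\cA_m$ there is another one, $\wp'$, such that
\begin{equation}\label{decay}
\wp(B_\ell)\leq\la\ell\ra^{-2N}\wp'(B)\ ,\qquad B\in\cA_m\ ,\quad\ell\in\Z^d\ .
\end{equation}
Indeed, the map $B\mapsto B(\cdot)$ from $\cA_m$ to $C^0(\T^d,\cA_m)$ has a closed graph, because $\e^{\im\tau\cdot K}$ is an isometry of every $\cH^r$. So it is continuous, which is \eqref{decay} for $N=0$. The general case follows by applying this to $(1+\sum_j\ad_{K_j}^2)^NB$ and using \eqref{modes} and Assumption I(iv). In particular $\sum_\ell B_\ell$ converges in $\cA_m$. Its sum is $B$, since it has the same blocks.

\begin{lemma}\label{lem:hom}
For every $R\in\cG_m$ there are $X\in\cG_{m-\mu+1}$ and $\bar R\in\cG_m$ such that
$$
[K_0,\bar R]=0\ ,\qquad[D_0,X]-(R-\bar R)\in\cG_{m-\delta}\ .
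$$
\end{lemma}

\begin{proof}
\emph{Case 1.} Put
$$
\bar R:=R_0\ ,\qquad Y:=\sum_{\ell\neq0}\frac{R_\ell}{\ell}\ ,\qquad X:=\frac1{c\mu}\,YK_0^{1-\mu}\ .
$$
By \eqref{decay}, $\bar R$ and $Y$ lie in $\cG_m$, so $X\in\cG_{m-\mu+1}$. By \eqref{modes}, $[K_0,\bar R]=0$ and $[K_0,Y]=R-\bar R$. The chain rule of Lemma \ref{lem:power} gives
$$
[cK_0^\mu,X]=\mu^{-1}[K_0^\mu,Y]K_0^{1-\mu}\in[K_0,Y]+\cG_{m-1}\ .
$$
The remaining term of $[D_0,X]$ is $-\im\dot X\in\cG_{m-\mu+1}$. Both errors lie in $\cG_{m-\delta}$.

\emph{Case 2.} Expanding also in $\theta\in\T^n$, write $R(t)=\sum_{k,\ell}R_{k,\ell}\,\e^{\im k\cdot\omega t}$. By smoothness in $\theta$ and \eqref{decay}, the coefficients decay in $\cA_m$ faster than any power of $|k|+|\ell|$. By \eqref{modes}, commutation with $D_0$ multiplies the term of index $(k,\ell)$ by
$$
\omega\cdot k+\nu\cdot\ell=\omega\cdot k+\tilde\nu\cdot\tilde\ell\ ,\qquad\tilde\ell:=({\bf v}_j\cdot\ell)_{1\leq j\leq\tilde d}\in\Z^{\tilde d}\ .
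$$
Let $\bar R$ be the sum of the terms with $(k,\tilde\ell)=0$. For these $\nu\cdot\ell=0$, so $\bar R$ commutes with $K_0$. Let $X$ be the sum of the other terms, each divided by $\omega\cdot k+\nu\cdot\ell$. By \eqref{dioph} and $|\tilde\ell|\leq C|\ell|$, the inverses of these divisors are polynomially bounded. Thus $X\in\cG_m$ and $[D_0,X]=R-\bar R$.
\end{proof}

\subsection{The iterative lemma}\label{sec:it}

The next lemma is purely algebraic, and no operator in it is required to be symmetric.

\begin{lemma}\label{lem:it}
Let $p>0$ and $m\leq\mu-\delta$. Let $D=D_0+Z+R$, where $Z\in\cG_{\mu-\delta}$ commutes with $K_0$ and $R\in\cG_m$. Then there is $A\in K_0^p+\cG_{p-\delta}$ such that $[D,A]\in\cG_0$.
\end{lemma}

\begin{proof}
The operator $Z$ preserves the eigenspaces of $K_0$, so $[D,K_0^p]=[R,K_0^p]\in\cG_{m+p-1}$. If $m\leq1-p$, we take $A=K_0^p$. It is therefore enough to prove the lemma for $m$, assuming it for $m-\delta$.

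Take $X$ and $\bar R$ from Lemma \ref{lem:hom}. By \eqref{rules}, $\ad_X$ maps $\cG_q$ into $\cG_{q+m-\mu}\subset\cG_{q-\delta}$ for every $q$. In particular $[X,Z+R]\in\cG_{m-\delta}$, whence
\begin{equation}\label{orders}
\ad_XD\in\bar R-R+\cG_{m-\delta}\ ,\qquad\ad_X^jD\in\cG_{m-(j-1)\delta}\subset\cG_{\mu-j\delta}\quad(j\geq1)\ .
\end{equation}
Fix an integer $J\geq(\mu+p)/\delta$. By \eqref{orders},
$$
D':=\sum_{j=0}^J\frac{\ad_X^jD}{j!}\ \in\ D_0+(Z+\bar R)+\cG_{m-\delta}\ .
$$
The inductive hypothesis gives $A'\in K_0^p+\cG_{p-\delta}$ with $[D',A']\in\cG_0$. Define
$$
A:=\sum_{h=0}^J\frac{(-\ad_X)^hA'}{h!}\ \in\ K_0^p+\cG_{p-\delta}\ ,\qquad T_{hj}:=\frac{(-\ad_X)^h}{h!}\Big[\frac{\ad_X^jD}{j!},A'\Big]\ .
$$
Since $\ad_X$ is a derivation, the Leibniz rule gives
$$
[D,\e^{-z\ad_X}A']=\e^{-z\ad_X}[\e^{z\ad_X}D,A']
$$
as an identity of formal power series in $z$. Adding the coefficients of $z^0,\dots,z^J$, we find $[D,A]=\sum_{h+j\leq J}T_{hj}$. On the other hand,
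$$
\sum_{h,j\leq J}T_{hj}=\sum_{h=0}^J\frac{(-\ad_X)^h}{h!}[D',A']\ \in\cG_0\ .
$$
The two sums differ by the terms with $h,j\leq J<h+j$. These have $j\geq1$, so by \eqref{orders} they lie in $\cG_{\mu+p-1-(h+j)\delta}\subset\cG_0$. Hence $[D,A]\in\cG_0$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:hosc}}\label{sec:end}

Let $\cU(t,s)$ be the solution operator of Lemma \ref{lem:flow}. By uniqueness it satisfies the group law on $\cH^\infty$. It preserves $\norm\cdot_0$, so it extends to a unitary operator on $\cH$.

Fix $p>0$ and apply Lemma \ref{lem:it} to $D=D_0+V$, with $Z=0$ and $m=\mu-\delta$. If $\psi$ is a smooth solution, then $D(A\psi)=[D,A]\psi$, and the $\cH^0$ norm of this is at most $C\norm{\psi(s)}_0$ at all times. By \eqref{energy} with $G=H$,
$$
\norm{A(t)\psi(t)}_0\leq\norm{A(s)\psi(s)}_0+C|t-s|\,\norm{\psi(s)}_0\ ,
$$
and \eqref{elliptic} turns this into
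\begin{equation}\label{linear}
\norm{\psi(t)}_p\leq C_p\big(\norm{\psi(s)}_p+|t-s|\,\norm{\psi(s)}_0\big)\ .
\end{equation}
Thus $\norm{\cU(t,s)}_{\cL(\cH^p)}\leq C'_p\la t-s\ra$ for every $p>0$. Now apply the three lines theorem to $z\mapsto(K_0^z\,\cU(t,s)K_0^{-z}u,v)$ in the strip $0\leq{\rm Re}\,z\leq p$, with $u,v$ finite sums of eigenvectors of $K_0$. It gives
$$
\norm{\cU(t,s)}_{\cL(\cH^r)}\leq\big(C'_p\la t-s\ra\big)^{r/p}\ ,\qquad0\leq r\leq p\ .
$$
The choice $p=\max(r,r/\epsilon)$ proves \eqref{bound}.

Since $\cU(t,s)^*=\cU(s,t)$, the same bound holds in $\cH^{-r}$. For any real $r$ and any $\psi\in\cH^r$, approximation by data in $\cH^\infty$ shows that $\cU(\cdot,s)\psi$ is a solution in $C^0(\R,\cH^r)\cap C^1(\R,\cH^{r-\mu})$. It is the only one, because the pairing of any solution in $C^0(\R,\cH^r)$ with a smooth solution is constant in time. \qed

\begin{remark}
With $M:=\la t-s\ra^{1/p}$, estimate \eqref{linear} says that $\cU(t,s)$ is bounded for the norm $\norm{(K_0+M)^p\,\cdot\,}_0$, with a constant independent of $t$ and $s$. Interpolating with $K_0+M$ in place of $K_0$ gives a slightly sharper form of \eqref{bound}:
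$$
\norm{\cU(t,s)\psi}_r\leq C_{r,\epsilon}\big(\norm\psi_r+\la t-s\ra^\epsilon\norm\psi_0\big)\ .
$$
\end{remark}

\appendix

\section{A chain rule for powers of $K_0$}

We work in Case 1. The proof uses only Assumption I, \eqref{modes} and \eqref{decay}.

\begin{lemma}\label{lem:power}
The linear map $Q(Y):=[K_0^\mu,Y]-\mu[K_0,Y]K_0^{\mu-1}$ is continuous from $\cA_m$ to $\cA_{m+\mu-2}$. In particular it maps $\cG_m$ into $\cG_{m+\mu-2}$.
\end{lemma}

\begin{proof}
Fix an integer $N>\mu$. For $b\in\spec(K_0)$ and $\ell\in\Z$, put
$$
g_\ell(b):=(b+\ell)^\mu-\sum_{0\leq j<N}\binom\mu j\ell^jb^{\mu-j}
$$
if $b+\ell\in\spec(K_0)$, and $g_\ell(b):=0$ otherwise. In the first case, every $x$ between $b$ and $b+\ell$ satisfies $x\geq\lambda$, hence $b\leq(1+|\ell|/\lambda)x$. Taylor's formula then gives $|g_\ell(b)|\leq C_N\la\ell\ra^{2N}b^{\mu-N}$. Since $Y_\ell P_b=P_{b+\ell}Y_\ell P_b$,
$$
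K_0^\mu Y_\ell=\sum_{0\leq j<N}\binom\mu j\ell^j\,Y_\ell K_0^{\mu-j}+Y_\ell\,g_\ell(K_0)\ .
$$
Summing over $\ell$ and using \eqref{modes}, we obtain
$$
Q(Y)=\sum_{2\leq j<N}\binom\mu j(\ad_{K_0}^jY)K_0^{\mu-j}+\sum_\ell Y_\ell\,g_\ell(K_0)\ .
$$
The first sum lies in $\cA_{m+\mu-2}$. By \eqref{decay}, the second converges in $\cL(\cH^r,\cH^{r+N-m-\mu})$ for every $r$. As $N$ is arbitrary, Assumption I(v) gives $Q(Y)\in\cA_{m+\mu-2}$. Finally, $Q$ is continuous with values in $\cA_{m+\mu-1}$. So it has a closed graph, and is continuous, as a map into $\cA_{m+\mu-2}$.
\end{proof}

\end{document}
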